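# Conservation laws, global existence and sharp relaxation for the three-wave kinetic equation of the lattice beam

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rumpf, Soffer and Tran showed that the three-wave kinetic equation of the lattice elastic beam splits into dynamically disconnected regions. Assuming that a global solution exists, they asserted that it converges on each region to $1/(a\omega)$. We correct and strengthen this theorem. There are exactly eight regions, and each carries four or five conservation laws, so the asserted limit is wrong in general. Every global solution approaches the true family of equilibria. Every bounded solution converges in $L^p$ at the sharp rate $t^{-2/p}$. Bounded global solutions exist for an open set of data, including data of arbitrarily large amplitude. For another open set of data, the solution blows up or concentrates energy.

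## 1. Introduction and results

On $\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3$ let
$$\omega(k)=\omega_0+\sum_{j=1}^3 2(1-\cos k_j),\qquad 2<\omega_0<3 .$$
For a pair $(x,y)$ write $z=x+y$, $\phi_x=\phi(x)$, and
$$\Delta\phi=\phi_z-\phi_x-\phi_y,\qquad \Omega(x,y)=\Delta\omega,\qquad d\mu=K\,\delta(\Omega)\,dx\,dy,\qquad K=\frac{\mathrm{const}}{\omega_x\omega_y\omega_z}.$$
If $\Omega(x,y)=0$, we call $(x,y,z)$ a *triad*. The equation is $\partial_tf=Q(f)$, where
$$\int Q(f)\,\phi\,dk=\int J\,\Delta\phi\,d\mu,\qquad J=f_xf_y-f_z(f_x+f_y). \tag{1.1}$$
This is the equation and parameter range of [RST], with $k$ rescaled by $2\pi$. A *collisional region* is a class of wave vectors joined by finite chains of triads.

### Previous results

The main theorem of [RST] decomposes $\mathbb T^3$ into a no-collision set and an unspecified family of collisional regions. It assumes a global positive classical solution. It then asserts convergence to $1/(a\omega)$ in $L^1$ on each region of positive measure, and in every $L^p$, $p<\infty$, if the solution is bounded. It gives no existence result and no rate. I know of no later improvement for this equation.

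Spohn classified four-phonon collision invariants [S1] and listed the three-phonon classification as open [S2]. Breden and Desvillettes [BD] classified $C^1$ three-wave invariants on $\mathbb R^d$ under hypotheses that include $\omega(0)=0$, which fails here. The recent global existence theorems [ST, HST] for three-wave equations concern isotropic models. Stability of equilibria is known for several four-wave equations [BK, GLM, EM]. Escobedo, Germain, La and Menegaki [EGLM] showed that entropy maximizers at fixed mass and energy can be singular, and asked whether this is seen dynamically.

### New results

Let $\mathbf 1=(1,1,1)$. For $k\in(0,\pi)^3$ set
$$\iota k=\pi\mathbf 1-k,\qquad \xi_j(k)=2\sin\frac{k_j}2,\qquad G(k)=3-\omega_0-\sum_j(\xi_j-1)^2,\qquad \rho=\sqrt{G_+},$$
$$D=\{G>0\},\qquad P=\iota D,\qquad U=D\cup P.$$
In the coordinates $\xi$, the set $D$ is a ball of radius less than $1$ centred at $\mathbf 1$. So $\overline U$ is a compact subset of $(0,\pi)^3$.

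**Theorem 1 (regions and invariants).**

(a) There are exactly eight collisional regions: $\overline U$ and its images under the coordinate reflections.

(b) Let $\omega_*=6(\sqrt2-1)\approx2.485$. Up to null sets, the measurable functions $\psi:U\to\mathbb R$ with $\Delta\psi=0$ $\mu$-a.e. form the space
$$\mathcal I=\begin{cases}\operatorname{span}\{\omega,k_1,k_2,k_3\},&2<\omega_0<\omega_*,\\ \operatorname{span}\{\omega,k_1,k_2,k_3,\ 1_D+2\cdot1_P\},&\omega_*\le\omega_0<3.\end{cases}$$

In particular, **the convergence statement of [RST] is false as written**. Take a smooth positive function on $\mathbb T^3$ that equals $1/|k_1|$ on the eight regions. It is a stationary solution, and it is not of the form $1/(a\omega)$ on any region. The lemma on $C^2$ invariants in [RST] discards the linear and constant terms incorrectly.

By symmetry, we work on $U$ from now on. A *datum* is a Borel function $f_0$ with $0<\inf f_0\le\sup f_0<\infty$. It generates a unique maximal solution in the space of bounded Borel functions (§2). The solutions assumed in [RST] are of this kind after any positive time. Put
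$$\mathcal C=\{\psi\in\mathcal I:\psi\ge0,\ \psi\ne0\},\qquad \mathcal C_+=\{\psi\in\mathcal I:\inf\psi>0\},$$
$$H(f|\psi)=\int_U\big(\psi f-1-\log(\psi f)\big)\,dk .$$
The function $H(f_0|\cdot)$ has a unique minimizer $\psi_*\in\mathcal C$ (§5). It depends only on the conserved moments $\int\phi f_0$, $\phi\in\mathcal I$. Write $f_*=1/\psi_*$.

**Theorem 2 (arbitrary global solutions).** Let $f$ be a global solution.

(a) Every sequence $t_n\to\infty$ has a subsequence along which $\log f(t_n)\to\log(1/\psi)$ in $L^1(U)$, for some $\psi\in\mathcal C$.

(b) $f(t)$ converges in $L^1(U)$ if and only if $\{f(t_n)\}$ is uniformly integrable for some sequence $t_n\to\infty$. In that case the limit is $f_*$ and $H(f(t)|\psi_*)\to0$.

(c) If $\int_0^\infty\|f(t)\|_\infty^{-3/2}dt=\infty$, for instance if $\|f(t)\|_\infty=O(t^{2/3})$, then $H(f(t)|\psi_*)\to0$ and $\int\psi_*|f(t)-f_*|\to0$.

**Theorem 3 (sharp rate).** Let $f$ be a global solution with $\sup_t\|f(t)\|_\infty<\infty$. Then $\psi_*\in\mathcal C_+$ and $\inf_{t,k}f>0$. With the explicit rate $\lambda\asymp\rho+\rho\circ\iota$ of (6.1),
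$$\big|f(t,k)-f_*(k)-e^{-\lambda(k)t}(f_0-f_*)(k)\big|\le C\big(\lambda(k)e^{-\lambda(k)t/2}+(1+t)^{-2}\big). \tag{1.2}$$
Consequently
$$\|f(t)-f_*\|_{L^p(U)}\le C(1+t)^{-2/p},\qquad 1\le p<\infty .$$
If $f_0-f_*$ has a nonzero limit at some point of the nonempty set $\partial D\setminus\overline P$, then also $\|f(t)-f_*\|_{L^p(U)}\ge c\,t^{-2/p}$ for large $t$.

**Theorem 4 (global existence).** For every $\psi\in\mathcal C_+$ and $M<\infty$ there is $\delta>0$ such that every datum with $f_0\le M$ and $H(f_0|\psi)\le\delta$ generates a bounded global solution. The set of all data that generate bounded global solutions is open in the supremum norm.

**Theorem 5 (blow-up or concentration).** There are $m>0$ and a nonempty open set of data, containing restrictions of smooth positive functions on $\mathbb T^3$, with the following property. The solution either blows up in finite time, or is global and satisfies
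$$\liminf_{t\to\infty}\int_{\{f(t)>L\}}\omega f(t)\,dk\ge m\quad\text{for every }L,\qquad \int_0^\infty\|f(t)\|_\infty^{-6}\,dt<\infty .$$

Thus global existence together with $L^1$ convergence cannot hold for all smooth positive data, whatever limit is proposed.

I do not decide whether finite-time blow-up occurs. For global solutions not covered by Theorem 2(b) or (c), I do not prove that the limit in 2(a) is independent of the sequence. The obstacle there is concentration of energy. The proof in [RST] passes over it by asserting that the truncated energies converge to the full energy.

**Credit for methods.** Conservation of momentum in the absence of Umklapp processes goes back to Peierls [P], and I recall a momentum term in early versions of [RST]. Rigidity of smooth three-wave invariants was studied by Zakharov and Schulman [ZS]. Regularizing a functional equation by averaging is a standard device [J]. Section 6 adapts the iterated Duhamel method [G] and the large-amplitude, small-entropy approach of [DHWY]. Theorem 5 is motivated by [EGLM]. The proofs use only textbook results.

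## 2. The resonant set

We have $\Omega(x,y)=\sum_jF(x_j,y_j)-\omega_0$, where
$$F(s,t)=2[\cos s+\cos t-\cos(s+t)-1]=8\sin\tfrac s2\,\sin\tfrac t2\,\cos\tfrac{s+t}2 .$$
With $\xi=2\sin(s/2)$ and $t=(\pi-s)/2+\theta$, this becomes
$$F=2\xi\cos\theta-\xi^2=1-(\xi-1)^2-4\xi\sin^2(\theta/2). \tag{2.1}$$
In particular $F\le2|\xi|-\xi^2\le1$. Since $\omega_0>2$, every triad has $F(x_j,y_j)>0$ for all $j$. For $s,t\in[-\pi,\pi]$, the inequality $F>0$ means $st>0$ and $|s+t|<\pi$.

So **each triad lies in one open octant, and $z=x+y$ holds in $\mathbb R^3$**. Let $\mathcal M$ be the compact set of triads in the positive octant, and restrict $\mu$ to it. There $F$ is symmetric in $s,t,\pi-s-t$. Hence $\mathcal M$ and $\delta(\Omega)dx\,dy$ are invariant under permutations of $(x,y,\iota z)$.

By (2.1), the equation $\Omega(x,y)=0$ is solvable in $y$ exactly when $x\in\overline D$. Its solutions are $y=Y(x,\sigma)$, $\sigma\in S^2$, where
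$$Y_j(x,\sigma)=\frac{\pi-x_j}2+\theta_j,\qquad \theta_j=2\arcsin\frac{\rho(x)\sigma_j}{2\sqrt{\xi_j(x)}} .$$
The argument of the arcsine has modulus less than $1/\sqrt2$, because $\rho^2<1-(\xi_j-1)^2<2\xi_j$. Also $x+Y(x,\sigma)=\iota Y(x,-\sigma)$. By symmetry, $x$ and $y$ range over $\overline D$, and $z$ ranges over $\overline P$.

The substitution $u_j=2\sqrt{\xi_j}\sin(\theta_j/2)$ turns $\Omega$ into $\rho(x)^2-|u|^2$. Therefore
$$\delta(\Omega(x,y))\,dy=\frac{\rho(x)}2\prod_j\big(\sqrt{\xi_j}\cos(\theta_j/2)\big)^{-1}d\sigma\asymp\rho(x)\,d\sigma. \tag{2.2}$$
On $\mathcal M$,
$$|x+2y-\pi\mathbf 1|\le C\rho(x),\qquad |2x+y-\pi\mathbf 1|\le C\rho(y),\qquad \rho(x)+\rho(y)\ge c_0>0. \tag{2.3}$$
The last bound follows by compactness: $\rho(x)=\rho(y)=0$ would force $x=y=\frac\pi3\mathbf 1$, where $\rho>0$.

For $x\in D$, the map $Y(x,\cdot)$ is an analytic embedding with $|Y(x,\sigma)-Y(x,\sigma')|\ge c\rho(x)|\sigma-\sigma'|$, and $\nabla_y\Omega\ne0$ on its image. By (2.3), $Y(x,\sigma)\in D$ for all but at most one $\sigma$. Also by (2.3), $\nabla\Omega\neq0$ on $\mathcal M$, so $\mathcal M$ is an analytic $5$-manifold. It is connected, being a continuous image of $\overline D\times S^2$.

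**Lemma 6.** Let $a\in\{0,1\}$, $x\in D$, and $y=\iota^aY(x,\sigma)\in D$. For almost every $\sigma'$, the map
$$\Phi_a(x;\sigma,\sigma')=Y(\iota^aY(x,\sigma),\sigma')$$
has rank $3$ in the variables $(\sigma,\sigma')$.

*Proof.* Put $x'=Y(y,\sigma')$. The $\sigma'$-derivatives span the plane orthogonal to $\nabla_1\Omega(x',y)$. Fix a variation $\dot y\ne0$ produced by $\sigma$. Differentiating $\Omega(x',y)=0$ shows that the rank is $3$ whenever
$$\nabla_2\Omega(x',y)\cdot\dot y=2\sum_j\big(\cos(y_j/2+\theta_j)-\sin y_j\big)\dot y_j\ne0,\qquad\theta=\theta(y,\sigma').$$
Reversing the sign of $\sigma'_j$ changes this expression by $4\dot y_j\sin(y_j/2)\sin\theta_j$. So it is an analytic function on $S^2$ that is not identically zero. ∎

**Proof of Theorem 1(a).** Fix $x_0\in D$ and a point $(\sigma,\sigma')$ where $\Phi_0(x_0;\cdot)$ has rank $3$. By the implicit function theorem, every $x$ near $x_0$ reaches $\Phi_0(x_0;\sigma,\sigma')$ in two collisions. Since $D$ is connected, it lies in one region. By (2.3), every triad in $\mathcal M$ has a member in $D$. The members of these triads fill exactly $\overline U$. ∎

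### The pointwise equation

For $k\in U$, let $\mu_k$ be the following measure on triads containing $k$, whose other members are called $k',k''$:
$$\int\Xi(k',k'')\,d\mu_k=2\int K\delta(\Omega(k,y))\,\Xi(y,k+y)\,dy+\int K\delta(\Omega(y,k-y))\,\Xi(y,k-y)\,dy .$$
In the first part the partners are $Y(k,\sigma)$ and $\iota Y(k,-\sigma)$, with weight $\asymp\rho(k)d\sigma$. In the second they are $Y(\iota k,\pm\sigma)$, with weight $\asymp\rho(\iota k)d\sigma$. We have $Q(f)(k)=\int\pm J\,d\mu_k$, with the minus sign on the first part. Define
$$\nu(k)=\int d\mu_k\asymp\rho(k)+\rho(\iota k),\qquad T\phi(k)=\frac1{2\nu(k)}\int\big(\phi(k')+\phi(k'')\big)d\mu_k .$$
Write $\nu(A)=\int_A\nu\,dk$, and use the subscript $\nu$ for the norm and inner product of $L^2(\nu\,dk)$. If $k^1,k^2,k^3$ denote the members of a triad, then
$$\langle\phi,T\chi\rangle_\nu=\frac12\int\sum_{i\ne j}\phi(k^i)\chi(k^j)\,d\mu. \tag{2.4}$$
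So $T$ preserves positivity, is self-adjoint, and satisfies $T1=1$ and $\int\nu\,T\phi=\int\nu\phi$.

The operator $Q$ is a bounded quadratic map on bounded Borel functions. Picard iteration gives a unique maximal solution, which depends continuously on the datum and continues as long as it stays bounded. While $f>0$,
$$\partial_t\log f\ge-2\nu\,Tf, \tag{2.5}$$
so $\inf f(t)>0$ throughout the lifespan. By (1.1), $\int\phi f$ is conserved whenever $\phi$ is bounded and $\Delta\phi=0$. With $g=1/f$,
$$\frac d{dt}\int_U\log f=W(f):=\int\frac{(\Delta g)^2}{g_xg_yg_z}\,d\mu\ge0. \tag{2.6}$$

## 3. The averaging operator

**Lemma 7.**

(a) $|\{\nu<s\}|+\|T1_{\{\nu<s\}}\|_\infty\le Cs^2$. In particular $1/\nu\in L^1(U)$, and $|A|\le C\nu(A)^{2/3}$ for $A\subset U$.

(b) $\|T^31_A\|_\infty\to0$ as $|A|\to0$, uniformly in $A$. Hence, for each $\eta>0$,
$$\|T^3u\|_\infty\le\eta\|u\|_\infty+C_\eta\int|u|\,\nu .$$

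(c) $T$ is compact on $L^2(\nu)$, and $\|T1_A\|_\nu^2=o(\nu(A))$ as $\nu(A)\to0$. Moreover $\int|\Delta\phi|^2d\mu=\langle\phi,(I+T')\phi\rangle_\nu$ with $T'$ compact and self-adjoint.

*Proof.* (a) On $D$ we have $\rho^2\asymp\operatorname{dist}(\cdot,\partial D)$, which gives the volume bound.

For the bound on $T$, it suffices to show $|\{\sigma:\rho(Y(x,\sigma))<s\}|\le Cs^2$ uniformly in $x\in D$. Let $s<c_0/2$. By (2.3), this set is empty unless $\rho(x)\ge c_0/2$. In that case $Y(x,\cdot)$ is uniformly bi-Lipschitz and maps the set into a ball of radius $Cs$ about $\pi\mathbf 1-2x$. This gives the bound.

Optimizing $|A|\le\nu(A)/s+Cs^2$ in $s$ gives the last claim.

(b) For $0<s<1$ define
$$S\phi(k)=\sum_{a,b\in\{0,1\}}1_{\{\rho(\iota^bk)\ge s^2\}}\int_{S^2}\phi(\iota^aY(\iota^bk,\sigma))\,d\sigma .$$
By (2.2), $T\phi\le1_{\{\nu<s\}}+Cs+CS\phi$ whenever $0\le\phi\le1$. Using this twice, together with (a), gives
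$$\|T^31_A\|_\infty\le Cs+C\|S^21_A\|_\infty .$$
It remains to show that $\|S^21_A\|_\infty\to0$ for fixed $s$.

Let $\mathcal K_a$ be the compact set of $(x,\sigma,\sigma')$ with $\rho(x)\ge s^2$ and $\rho(\iota^aY(x,\sigma))\ge s^2$. Each term of $S^21_A$ is at most the measure of an $x$-section of $\mathcal K_a\cap\Phi_a^{-1}(A\cup\iota A)$. Let $\mathcal J$ be the Jacobian of $\Phi_a$ in $(\sigma,\sigma')$, that is, the norm of its $3\times3$ minors.

The measure of the $x$-section of $\mathcal K_a\cap\{\mathcal J\le\eta\}$ is upper semicontinuous in $x$. By Lemma 6 it decreases to $0$ as $\eta\downarrow0$, and by Dini's theorem it does so uniformly. The compact set $\mathcal K_a\cap\{\mathcal J\ge\eta\}$ is covered by finitely many charts in which $\Phi_a$ replaces three of the four coordinates of $(\sigma,\sigma')$. It therefore contributes at most $C_{s,\eta}|A|$. This proves the first claim.

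For the second, split $u$ at the level $\delta^{-1}\int|u|\nu$, with $\delta$ small.

(c) By (b), $T^3$ has a kernel $\Gamma\geq0$ with respect to $\nu\,dk$. Since $\nu\{\Gamma(k,\cdot)>L\}\le1/L$, the operator with kernel $\Gamma1_{\{\Gamma>L\}}$ has $L^\infty$ norm tending to $0$ as $L\to\infty$. Its $L^1(\nu)$ norm is at most $1$, so its $L^2(\nu)$ norm tends to $0$. The remaining part is Hilbert–Schmidt. Thus $T^3$ is compact, and so is the self-adjoint operator $T$.

The off-diagonal terms of $|\Delta\phi|^2$ define a self-adjoint $T'$ with $|T'\phi|\le2T|\phi|$. The kernel of $T'^3$ is dominated by $8\Gamma$, so the same argument applies to $T'$.

Finally, $\nu(A)^{-1/2}1_A$ tends weakly to $0$ as $\nu(A)\to0$, so its image under $T$ tends to $0$ in norm. ∎

## 4. Collision invariants

### Square-integrable invariants

Let $\psi\in L^2(\nu)$ satisfy $\Delta\psi=0$ $\mu$-a.e.

*Step 1: $\psi$ is smooth.* Put $\Psi=(\psi,\psi\circ\iota)$ on $D$. The two parametrizations of triads in §2 give
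$$\Psi(x)=M_+\Psi(Y(x,\sigma))+M_-\Psi(Y(x,-\sigma))\quad\text{for a.e. }(x,\sigma),$$
with constant matrices $M_\pm$. The marginals of $\mu$ are absolutely continuous, so we may iterate once. For a.e. $(x,\sigma,\sigma')$, this writes $\Psi(x)$ as a fixed linear combination of the four vectors $\Psi(\Phi_0(x;\pm\sigma,\pm\sigma'))$.

Given $x_0\in D$, use Lemma 6 to choose $(\sigma,\sigma')$ at which all four maps are submersions. Average against a smooth bump function near this point. After a change of variables, each term has the form $\int\Psi(k)\kappa(x,k)\,dk$ for $x$ near $x_0$, with $\kappa$ smooth and compactly supported in $k\in D$. So $\psi$ agrees a.e. with a smooth function on $U$.

*Step 2: a constant multiplier.* Let $\mathcal M^\circ$ be the set of triads with $x,y\in D$ and $z\in P$. Its complement in $\mathcal M$ consists of three embedded copies of the surface $\partial D$. These have codimension $3$, so $\mathcal M^\circ$ is connected. Put
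$$p=\nabla_x\Omega=\nabla\omega(z)-\nabla\omega(x),\qquad q=\nabla_y\Omega=\nabla\omega(z)-\nabla\omega(y).$$
Since $\Delta\psi$ vanishes on $\mathcal M^\circ$, there is a smooth function $a$ on $\mathcal M^\circ$ with
$$\nabla\psi(z)-\nabla\psi(x)=ap,\qquad\nabla\psi(z)-\nabla\psi(y)=aq. \tag{4.1}$$

Call a triad *generic* if $p\times q\ne0$ and $\nabla^2\omega=\operatorname{diag}(2\cos k_j)$ is invertible at $x$, $y$ and $z$. By analyticity, generic triads are dense once each condition holds somewhere. This is clear for the Hessians. For the cross product, note that $p_j=0$ iff $2x_j+y_j=\pi$, and $q_j=0$ iff $x_j+2y_j=\pi$. Take
$$(x_1,y_1)=(y_2,x_2)=(\tfrac\pi3+\epsilon,\ \tfrac\pi3-2\epsilon)$$
with $\epsilon>0$ small, and choose $(x_3,y_3)$ with $F(x_3,y_3)=\omega_0-2F(x_1,y_1)\in(0,1)$. Then $p_1=q_2=0$ and $p_2q_1\ne0$.

At a generic triad put $B_k=\nabla^2\psi(k)-a\nabla^2\omega(k)$ and $n=p\times q$. Differentiate (4.1) along a tangent vector $(\dot x,\dot y)$ and take the scalar product with $n$:
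$$n\cdot B_z(\dot x+\dot y)=n\cdot B_x\dot x=n\cdot B_y\dot y\qquad\text{whenever }p\cdot\dot x+q\cdot\dot y=0 .$$
The matrices are symmetric, so for some scalars $s,s'$,
$$(B_zn-B_xn,\ B_zn)=s(p,q),\qquad(B_zn,\ B_zn-B_yn)=s'(p,q).$$
Then $sq=s'p$. Hence $s=s'=0$ and $B_xn=B_yn=B_zn=0$.

So $a$ is a root of the cubic $\det(\nabla^2\psi(x)-a\nabla^2\omega(x))$, whose coefficients depend only on $x$. On the generic set, $a$ is therefore locally constant along the surfaces $x=\text{const}$. The same holds for $y$ and $z$.

The tangent planes of these three surfaces span the tangent space of $\mathcal M$. Indeed, the first two span $\{p\cdot\dot x=q\cdot\dot y=0\}$, and the third contains a vector $(v,-v)$ with $p\cdot v=q\cdot v\ne0$. Thus $da=0$ on a dense set, and $a$ is constant.

*Step 3: the affine part.* By (4.1), the vector $b=\nabla(\psi-a\omega)$ has the same value at $x$, $y$ and $z$. So it is constant along the same three families of surfaces, and hence constant. Therefore $\psi-a\omega-b\cdot k$ equals a constant $c_D$ on $D$ and a constant $c_P$ on $P$. Such a function $\psi$ is an invariant exactly when $c_P=2c_D$. This forces $c_D=0$ if $D\cap P\ne\emptyset$, and leaves $c_D$ free otherwise.

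Finally,
$$G(k)+G(\iota k)=2(3-\omega_0)-\sum_j\Big(6-4\sin\frac{k_j}2-4\cos\frac{k_j}2\Big)\le2(\omega_*-\omega_0),$$
with equality at $k=\iota k=\frac\pi2\mathbf 1$. So $D\cap P\ne\emptyset$ if and only if $\omega_0<\omega_*$.

We have shown that $\ker(I+T')=\mathcal I$. Since $I+T'\ge0$ and $T'$ is compact,
$$\|u\|_\nu^2\le C\int|\Delta u|^2d\mu\qquad\text{for all }u\perp\mathcal I\text{ in }L^2(\nu). \tag{4.2}$$

### Coercivity without integrability

**Lemma 8.** There are $\epsilon_0,C>0$ with the following property. If $\phi:U\to\mathbb R$ is measurable and $\int\min(|\phi|,1)\,\nu\le\epsilon_0$, then there is $\psi\in\mathcal I$ with $|\psi|\le1/8$ and
$$\int\min(|\phi-\psi|^2,1)\,\nu\le C\int_{\mathcal G}\min(|\Delta\phi|^2,1)\,d\mu .$$
Here $\mathcal G$ is the set of triads with $|\phi|\le1$ at two or more members.

*Proof.* Let $\chi(s)=\max(-1,\min(s,1))$, and let $\Pi$ be the orthogonal projection of $L^2(\nu)$ onto $\mathcal I$. It is bounded from $L^1(\nu)$ to $L^\infty$. On $\{\psi\in\mathcal I:|\psi|\le1/8\}$ consider the continuous map
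$$\psi\mapsto\psi+\Pi\chi(\phi-\psi)=\Pi[\chi(\phi-\psi)-\chi(-\psi)].$$
The bracket is bounded by $\min(|\phi|,2)$, so the image has supremum norm at most $C\epsilon_0\le1/8$. Brouwer's theorem gives a fixed point $\psi$. Then $u=\chi(\phi-\psi)$ is orthogonal to $\mathcal I$.

Let $A=\{|u|>1/4\}\subset\{|\phi|>1/8\}$. Then $\nu(A)\le8\epsilon_0$ and $\nu(A)\le16\|u\|_\nu^2$.

A triad with at most one member in $A$ belongs to $\mathcal G$ and has $|\Delta u|\le3/2$. On it, either no value is truncated, so that $\Delta u=\Delta\phi$, or one is, so that $|\Delta\phi|\ge1/2$. In both cases $|\Delta u|\le3\min(|\Delta\phi|,1)$.

By (2.4) and Lemma 7(c), the other triads have measure at most $\langle1_A,T1_A\rangle_\nu=o(1)\|u\|_\nu^2$ as $\epsilon_0\to0$. On them $|\Delta u|\le3$. Insert both bounds in (4.2) and absorb the second. ∎

**Proof of Theorem 1(b).** If $\phi$ is a measurable invariant, Lemma 8 applies to $s\phi$ for small $s>0$ and gives $s\phi\in\mathcal I$. The converse was shown in Step 3. ∎

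## 5. Arbitrary global solutions

**Lemma 9.** Let $f:U\to(0,\infty)$ satisfy $\|\log f\|_1\le L$, and put $g=1/f$. There is $\psi\in\mathcal I$ with $\|\psi\|_\infty\le C_L$ and
$$\int\min(|g-\psi|^2,1)\,\nu\le C_L\,W(f). \tag{5.1}$$
Moreover, the functions $\log_+g$ with $\|\log f\|_1\le L$ and $W(f)\le1$ are uniformly integrable.

*Proof.* By Chebyshev's inequality there is $s=s(L)\in(0,1)$ such that Lemma 8 applies to $\phi=sg$. On $\mathcal G$, two members have $g\le1/s$. If the third has $g\le4/s$, the integrand of $W$ is at least $s|\Delta\phi|^2/4$. Otherwise $|\Delta g|$ is at least half the third value, and the integrand is at least $s$. Lemma 8 now gives (5.1).

Next let $A_\ell=\{g>\ell\}$ with $\ell\ge2$. Suppose $k\in A_{\ell^3}$ and $T1_{A_\ell}(k)\le1/4$. Then at least half of $\mu_k$ has both partners outside $A_\ell$. On that part, the integrand of $W$ is at least $g(k)/(4\ell^2)\ge\ell/4$. Integrating over $\mu_k\,dk$ counts each triad three times, so these points $k$ have $\nu$-measure at most $24/\ell$.

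By Lemma 7(c), $\nu\{T1_{A_\ell}>1/4\}\le\nu(A_\ell)/16$ for $\ell\ge\ell_0(L)$. Hence
$$\nu(A_{\ell^3})\le24/\ell+\nu(A_\ell)/16 .$$
For $\ell_j=\ell_0^{3^j}$ this gives $\nu(A_{\ell_j})\le C8^{-j}$, and then $|A_{\ell_j}|\le C4^{-j}$ by Lemma 7(a). So $\int_{A_{\ell_j}}\log g\le C_L\sum_{i\ge j}(3/4)^i$, which tends to $0$. ∎

**The minimizer.** On the closed cone $\mathcal C\cup\{0\}$, the function $H(f_0|\cdot)$ is lower semicontinuous and strictly convex where finite. It is finite at $\omega$ and infinite at $0$. It is coercive because $s-1-\log s\ge s/2-1$. So it has a unique minimizer $\psi_*\in\mathcal C$. By the conservation laws and (2.6),
$$H(f(t)|\psi)=H(f_0|\psi)-\int_0^tW\,ds\qquad(\psi\in\mathcal C). \tag{5.2}$$
Thus $\psi_*$ minimizes $H(f(t)|\cdot)$ for every $t$.

**Proof of Theorem 2.** Energy conservation bounds $\|f(t)\|_1$. Since $\int\log f$ is nondecreasing, $\|\log f(t)\|_1$ is bounded too. By (5.2), $\int_0^\infty W\,dt<\infty$.

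(a) By (2.5) and (2.6),
$$\|\partial_t\log f\|_1\le W+4\int\nu f\le W+C.$$
Given $t_n\to\infty$, choose $s_n$ with $s_n-t_n\to0$ and $W(f(s_n))\to0$. Then $\|\log f(t_n)-\log f(s_n)\|_1\to0$.

By (5.1), a subsequence of $1/f(s_n)$ converges in measure to some $\psi\in\mathcal I$ with $\psi\ge0$. Fatou's lemma gives $\log\psi\in L^1$, so $\psi\in\mathcal C$. The positive parts of $\log f(s_n)$ are uniformly integrable by the $L^1$ bound on $f$. The negative parts are uniformly integrable by Lemma 9. Vitali's theorem proves (a).

(b) Necessity is clear. Suppose $\{f(t_n)\}$ is uniformly integrable. By (a), along a subsequence $f(t_n)\to1/\psi$ in $L^1$ and $H(f(t_n)|\psi)\to0$. By (5.2) and minimality, $H(f(t)|\psi_*)\to0$.

So $f(t)\to f_*$ in measure, and $\psi=\psi_*$. In particular $\int\omega f_*=\int\omega f_0$, and Scheffé's lemma gives convergence in $L^1$.

(c) Since $W$ is integrable in time, there are $t_n\to\infty$ with $\|f(t_n)\|_\infty^{3/2}W(f(t_n))\to0$. As $\|f\|_\infty$ is bounded below, also $W(f(t_n))\to0$. Take $\psi_n$ from (5.1), and pass to a subsequence with $\psi_n\to\psi$ along which (a) holds.

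Fix $0<\eta<1$ and let $B_n=\{|1/f(t_n)-\psi_n|>\eta\}$. By (5.1) and Lemma 7(a), $|B_n|\le C_\eta W(f(t_n))^{2/3}$. Hence $\int_{B_n}f(t_n)\to0$. For large $n$ we have $f(t_n)\le1/\eta$ on $\{\psi\ge3\eta\}\setminus B_n$. Also $\int_{\{\psi<3\eta\}}\psi f(t_n)\le C\eta$.

So $\psi f(t_n)$ is uniformly integrable, and $H(f(t_n)|\psi)\to0$. As before, $H(f(t)|\psi_*)\to0$. The last claim follows from $|s-1|\le\eta+C_\eta(s-1-\log s)$. ∎

## 6. Rates and global existence

Fix $\psi\in\mathcal C_+$ and put $h=\psi f-1$. Constants may depend on $\psi$. Since $\Delta\psi=0$,
$$J=w\big(-\Delta(\psi h)+R\big),\qquad w=\frac1{\psi_x\psi_y\psi_z},\qquad R=\psi_zh_xh_y-\psi_yh_xh_z-\psi_xh_yh_z .$$
Define
$$\lambda(k)=\psi(k)^2\int w\,d\mu_k\asymp\nu(k). \tag{6.1}$$
Separating the linear term in $h(k)$ gives
$$|\partial_th+\lambda h|\le C\lambda\big[(1+|h|)\,T|h|+T(h^2)\big]. \tag{6.2}$$
So, as long as $|h|\le N$,
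$$|h(t)-e^{-\lambda t}h_0|\le C_N\int_0^t\lambda e^{-\lambda(t-s)}\,T|h(s)|\,ds. \tag{6.3}$$

Write $[u]=\|T|u|\|_\infty+\|u\|_1$ and $\kappa_\epsilon(t)=\min(\epsilon^3,t^{-3})$. Lemma 7(a) and a dyadic decomposition in $\lambda$ give
$$[e^{-\lambda t}]\le C(1+t)^{-2},\qquad[1_{\{\lambda<\epsilon\}}\lambda e^{-\lambda t}]\le C\kappa_\epsilon(t). \tag{6.4}$$
Splitting the integral at $t/2$ gives
$$\int_0^t\lambda e^{-\lambda(t-s)}(1+s)^{-2}ds\le\lambda e^{-\lambda t/2}+4(1+t)^{-2}. \tag{6.5}$$

For $u\ge0$ on $[0,\tau]$ let $|u|_\gamma=\sup_{t\le\tau}(1+\gamma t)^2u(t)$. If $0\le\gamma\le\epsilon$, convolution in time satisfies
$$|\kappa_\epsilon*u|_\gamma\le C\epsilon^2|u|_\gamma,\qquad|e^{-\epsilon t}*u|_\gamma\le C\epsilon^{-1}|u|_\gamma. \tag{6.6}$$
For the first bound, the range $1+\gamma s\ge(1+\gamma t)/2$ contributes at most $4\|\kappa_\epsilon\|_1|u|_\gamma$. On the remaining range $\kappa_\epsilon(t-s)\le8\gamma^3(1+\gamma t)^{-3}$, so it contributes at most $8\gamma^2|u|_\gamma$. The second bound follows from $1+\gamma t\le(1+\gamma s)(1+\gamma(t-s))$.

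Put
$$\Theta(t)=\|T|h(t)|\|_\infty,\qquad\zeta(t)=\|T(e^{-\lambda t}|h_0|)\|_\infty,\qquad \ell(t)=\|h(t)\|_1 .$$

**Lemma 10.** Suppose $|h|\le N$ on $[0,\tau]$. There are $\gamma_0,C>0$, depending only on $\psi$ and $N$, such that
$$|\Theta|_\gamma\le C\big(|\zeta|_\gamma+|\ell|_\gamma\big)\qquad(0\le\gamma\le\gamma_0).$$
If $|h|\le N$ for all time and $\ell(t)\to0$, then $\Theta(t)\to0$.

*Proof.* Let $\Theta_j=\|T^j|h|\|_\infty$. Split (6.3) according to whether $\lambda<\epsilon_j$, apply $T^j$, and use (6.4):
$$\Theta_j\le\zeta+C\kappa_{\epsilon_j}*\Theta+Ce^{-\epsilon_jt}*\Theta_{j+1},\qquad j=1,2,3.$$
Lemma 7(b), applied to $T|h|$, gives $\Theta_4\le\eta\Theta+C_\eta\ell$. Let $\gamma\le\gamma_0:=\min_j\epsilon_j$, and combine these inequalities using (6.6). The coefficient of $|\Theta|_\gamma$ on the right is at most
$$C\Big(\epsilon_1^2+\frac{\epsilon_2^2}{\epsilon_1}+\frac{\epsilon_3^2}{\epsilon_1\epsilon_2}+\frac\eta{\epsilon_1\epsilon_2\epsilon_3}\Big).$$
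Choose $\epsilon_1,\epsilon_2,\epsilon_3,\eta$ in this order to make it at most $1/2$. This proves the estimate.

The same argument works with $\limsup_{t\to\infty}$ in place of $|\cdot|_\gamma$. Since $\zeta(t)\to0$ by (6.4), the last claim follows. ∎

### Proof of Theorem 3

By Theorem 2(b), $f(t)\to f_*$ in $L^1$. So $f_*$ is bounded and $\psi_*\in\mathcal C_+$. Take $\psi=\psi_*$. Then $|h|\le N$ for some $N$, and
$$\int\phi h/\psi\,dk=0\qquad\text{for all }\phi\in\mathcal I. \tag{6.7}$$
By Lemma 10, $\Theta(t)\to0$. After a shift of time, we may assume that $\sup_t\Theta$ is as small as we wish.

For $0<\epsilon<1$, split $h=u+v$, where $u=h1_{\{\lambda\ge\epsilon\}}$. Put $\beta(t)=[v(t)]$. The constants below do not depend on $\epsilon$ or $\tau$. By (6.3), (6.4) and (6.6),
$$|\beta|_\epsilon\le C+C\epsilon^2|\Theta|_\epsilon. \tag{6.8}$$

*Energy estimate.* Testing (1.1) with $\psi u$ gives
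$$\frac12\frac d{dt}\|u\|_2^2=\int w\,\Delta(\psi u)\big[-\Delta(\psi u)-\Delta(\psi v)+R\big]d\mu .$$
Since $uv=0$, the middle term contains only products of values at different members of the triad. By (2.4), it is at most $C\langle|u|,T|v|\rangle_\nu\le C\beta\|u\|_\nu$.

The last term is bounded by integrals of $|u_i||h_j||h_l|$, where $i,j,l$ label members of the triad and $j\ne l$. If $i=j$, the product is $u_i^2|h_l|$, and similarly if $i=l$. If the labels are distinct, it is at most $\frac12(u_i^2+u_j^2)|h_l|+N|u_i||v_j|$. So this term is at most $C\Theta\|u\|_\nu^2+C\beta\|u\|_\nu$.

For the first term, use (4.2) to write $\psi u=\phi+r$, with $\phi\in\mathcal I$ and $\|r\|_\nu\le C\|\Delta(\psi u)\|_{L^2(\mu)}$. By (6.7) and $1/\nu\in L^1$,
$$\int\frac{\phi^2}{\psi^2}=-\int\frac{\phi v}\psi-\int\frac{\phi r}{\psi^2}\le C\|\phi\|_\infty(\beta+\|r\|_\nu).$$
All norms on $\mathcal I$ are equivalent, so $\|u\|_\nu\le C\|\Delta(\psi u)\|_{L^2(\mu)}+C\beta$.

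Since $\Theta$ is small, these bounds give
$$\frac d{dt}\|u\|_2^2\le-c\|u\|_\nu^2+C\beta^2\le-c'\epsilon\|u\|_2^2+C\beta^2 .$$
Hence $(1+\epsilon t)^2\|u(t)\|_2\le C+C\epsilon^{-1/2}|\beta|_\epsilon$ on $[0,\tau]$.

*Closing the estimate.* We have $\ell\le C\|u\|_2+\beta$ and $|\zeta|_\epsilon\le C$. For $\epsilon\le\gamma_0$, Lemma 10 and (6.8) therefore give
$$|\Theta|_\epsilon\le C\epsilon^{-1/2}+C\epsilon^{3/2}|\Theta|_\epsilon .$$
Fix $\epsilon$ small, absorb the last term, and let $\tau\to\infty$. This yields $\Theta(t)\le C(1+t)^{-2}$. Since $\Theta$ is bounded, the same bound holds in the original time variable.

*Conclusion.* Now (6.3) and (6.5) give (1.2), and (6.4) gives the $L^p$ upper bounds. The right side of (1.2) is $O(1/t)$ uniformly in $k$. So $f\ge\min(f_0,f_*)-C/t$, which together with (2.5) gives $\inf_{t,k}f>0$.

A minimizer of $\omega$ on $\overline D$ lies on $\partial D$, because $\nabla\omega\ne0$ in $(0,\pi)^3$. It is not in $\overline P$, because $\omega_z>\omega_x$ on triads. So $\partial D\setminus\overline P\ne\emptyset$.

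Suppose $|f_0-f_*|\ge c$ near a point of this set. In that neighbourhood, $\{\lambda\le1/t\}$ has measure at least $ct^{-2}$. On it, (1.2) gives $|f-f_*|\ge c/e-C/t$. This proves the lower bound. ∎

### Proof of Theorem 4

*Step 1: a stability criterion.* For each $N>1$ there is $\delta_N>0$ such that
$$|h_0|\le N-1,\qquad\Theta(0)\le\delta_N,\qquad H(f_0|\psi)\le\delta_N \tag{6.9}$$
imply that the solution is global and $|h|\le N$.

Indeed, while $|h|\le N$ we have $h-\log(1+h)\ge c_Nh^2$. By (5.2),
$$\ell(t)\le C_N\,H(f_0|\psi)^{1/2}. \tag{6.10}$$
Also $\zeta\le\Theta(0)$. Lemma 10 with $\gamma=0$ gives $\Theta\le C_N\sqrt{\delta_N}$. Then (6.3) gives $|h|\le N-1/2$ if $\delta_N$ is small, and continuity proves the claim.

Now take a bounded global solution, with $\psi=\psi_*$ and $|h|\le N-2$. At a sufficiently late time it satisfies (6.9) with room to spare. By continuous dependence, so do the solutions with nearby data. This proves openness.

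*Step 2: large amplitudes.* Let $f_0\le M$ and $H(f_0|\psi)\le\delta$. Put
$$V(t,k)=e^{-\lambda(k)t/2}+(1+t)^{-2}.$$
Then $V\le2$ and $TV\le C(1+t)^{-2}$.

Let $N$ and $\tau$ be parameters to be chosen. Consider an interval $[0,\tau']\subset[0,\tau]$ on which $|h|\le N$, and let $h^*=\sup_{t\le\tau'}|h(t)|$. By (6.3) and (6.10), $\|h^*\|_1\le C_N(1+\tau)\sqrt\delta$. Define
$$\eta=\frac{(1+\tau)^{-2}}{N+N^2},\qquad A_0=\{h^*>(1+\tau)^{-2}\},\qquad A_{j+1}=\{T1_{A_j}>\eta\}.$$
Then $1_{A_3}\le\eta^{-3}T^31_{A_0}$. By Lemma 7(b), $A_3$ is empty if $\delta$ is small in terms of $N$ and $\tau$.

We claim that $|h|\le C_jV$ on $[0,\tau']\times(U\setminus A_j)$, with $C_j$ depending only on $j$, $\psi$ and $M$. This holds for $j=0$ with $C_0=1$. If it holds for $j$, then outside $A_{j+1}$,
$$T(|h|+h^2)\le(C_j+2C_j^2)\,TV+(N+N^2)\eta\le L_j(1+t)^{-2},$$
with $L_j$ independent of $N$ and $\tau$. At such points, (6.2) and Gronwall's inequality give $1+|h|\le(1+|h_0|)e^{CL_j}$. Inserting this in (6.2) and using (6.5) proves the claim for $j+1$.

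We may assume $C_3\ge\|h_0\|_\infty$. Choose the parameters in this order:

1. $N=2C_3+1$.
2. $\tau$ so large that $C_3\|TV(\tau)\|_\infty\le\delta_N$.
3. $\delta\le\delta_N$ so small that $A_3$ is empty.

The claim improves $|h|\le N$ to $|h|\le C_3V\le N-1$. So the solution exists up to time $\tau$ and satisfies (6.9) there. Step 1 completes the proof. ∎

Theorem 4 also supplies data for the lower bound in Theorem 3. Take $f_0=(1+h_0)/\omega$, where $h_0$ is small and smooth, satisfies (6.7) with $\psi=\omega$, and is nonzero at a point of $\partial D\setminus\overline P$.

## 7. Proof of Theorem 5

Let $\alpha=\min_{\overline D}k_1/k_2$ and $\psi_0=k_1-\alpha k_2$. Then $\psi_0\ge0$ on $\overline D$, and its zeros there form a nonempty compact subset of $\partial D$. By (2.3), $x$ and $y$ cannot both lie on $\partial D$. So $\psi_0(z)=\psi_0(x)+\psi_0(y)>0$ on $\overline P$, and $\psi_0\in\mathcal C$.

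*Step 1: equilibria near $1/\psi_0$ are uniformly integrable.* At a zero of $\psi_0$, the vector $\nabla G$ is a positive multiple of $(1,-\alpha,0)$. Thus $\partial_1G>0$, $\xi_3=1$, and $\partial_3^2G=-2\cos^2(k_3/2)<0$ there. In a small box about this zero, therefore, $D=\{k_1>\varphi(k_2,k_3)\}$ with $\partial_3^2\varphi\ge2c>0$.

For $\psi\in\mathcal C$ close to $\psi_0$, on the part of $D$ in this box,
$$\psi(k)\ge\tfrac12(k_1-\varphi)+\psi(\varphi(k_2,k_3),k_2,k_3).$$
The last term is nonnegative, and its second derivative in $k_3$ is at least $c$. So, for fixed $k_2$, the inequality $\psi<s$ confines $k_3$ to an interval of length $C\sqrt s$, and then $k_1$ to an interval of length $2s$.

Finitely many boxes cover the zeros, and outside them $\psi$ is bounded below. Hence $|\{\psi<s\}|\le Cs^{3/2}$, uniformly for $\psi\in\mathcal C$ near $\psi_0$.

In particular $E_0=\int\omega/\psi_0<\infty$. Fix any $m>0$. By Vitali's theorem, $\psi_0$ has a relatively open neighbourhood $\mathcal N\subset\mathcal C$ with
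$$\int\omega/\psi\le E_0+m\qquad(\psi\in\mathcal N). \tag{7.1}$$
If $H(1/\psi\,|\,\psi_0)\to0$, then $\psi\to\psi_0$ in measure, and hence in the finite-dimensional space $\mathcal I$. So there is $\delta>0$ such that $\psi\in\mathcal C$ and $H(1/\psi\,|\,\psi_0)\le\delta$ imply $\psi\in\mathcal N$.

*Step 2: the data.* Consider the open set of data defined by
$$H(f_0|\psi_0)<\delta,\qquad\int\omega f_0>E_0+2m .$$
Let $b_\epsilon\ge0$ be smooth and compactly supported in $D\cap\{\psi_0<\epsilon\}$, with $\int\omega b_\epsilon=3m$. The function $f_0=(\psi_0+\epsilon)^{-1}+b_\epsilon$ extends to a smooth positive function on $\mathbb T^3$. As $\epsilon\to0$, its energy tends to $E_0+3m$, and
$$H(f_0|\psi_0)\le\epsilon\int1/\psi_0+\int\psi_0b_\epsilon\to0.$$
So it belongs to the open set for small $\epsilon$.

*Step 3: concentration.* Suppose a datum in this set generates a global solution. By Theorem 2(a), every sequence of times tending to infinity has a subsequence with $f(t_n)\to1/\psi$ in measure. By (5.2) and Fatou's lemma, $H(1/\psi\,|\,\psi_0)\le\delta$, so $\psi\in\mathcal N$. For each $L$, (7.1) gives
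$$\limsup_n\int_{\{f(t_n)\le L\}}\omega f(t_n)\le\int\omega\min(1/\psi,L)\le E_0+m .$$
The conserved energy exceeds $E_0+2m$, so the first assertion follows.

*Step 4: growth.* Suppose $\int_0^\infty\|f\|_\infty^{-6}dt=\infty$. Then there are $t_n\to\infty$ with $M_n^6W_n\to0$, where $M_n=\max(1,\|f(t_n)\|_\infty)$ and $W_n=W(f(t_n))$. Put $g_n=1/f(t_n)\ge1/M_n$, and take $\psi_n$ from (5.1). By Step 3, we may assume $\psi_n\to\psi\in\mathcal N$.

The $\psi_n$ are uniformly Lipschitz on each of $D$ and $P$. Suppose $\psi_n<1/(4M_n)$ at some point. Then $g_n-\psi_n\ge1/(2M_n)$ on the part of $D$ or $P$ within distance $c/M_n$ of that point. This part contains a ball of radius $c'/M_n$ on which $\nu\ge c'M_n^{-1/2}$. So (5.1) gives $W_n\ge cM_n^{-11/2}$, which is impossible for large $n$.

Hence $\psi_n\ge1/(4M_n)$ and $\psi_n\in\mathcal N$ for large $n$. Using (5.1) and $1/\nu\in L^1$,
$$\|f(t_n)-1/\psi_n\|_1\le4M_n^2\int\min(|g_n-\psi_n|,1)\le CM_n^2\sqrt{W_n}\to0 .$$
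With (7.1), this gives $\int\omega f_0\le E_0+m$, a contradiction. ∎

## References

- [BD] M. Breden, L. Desvillettes, *Rigorous study of the equilibria of collision kernels appearing in the theory of weak turbulence*, arXiv:1811.01764.
- [BK] J. Bricmont, A. Kupiainen, *Approach to equilibrium for the phonon Boltzmann equation*, arXiv:math-ph/0703014.
- [DHWY] R. Duan, F. Huang, Y. Wang, T. Yang, *Global well-posedness of the Boltzmann equation with large amplitude initial data*, Arch. Ration. Mech. Anal. 225 (2017).
- [EGLM] M. Escobedo, P. Germain, J. La, A. Menegaki, *Entropy maximizers for kinetic wave equations set on tori*, arXiv:2412.16026.
- [EM] M. Escobedo, A. Menegaki, *Global well-posedness near Rayleigh–Jeans equilibria for the cubic NLS wave kinetic equation*, arXiv:2608.19483.
- [G] Y. Guo, *Decay and continuity of the Boltzmann equation in bounded domains*, Arch. Ration. Mech. Anal. 197 (2010).
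- [GLM] P. Germain, J. La, A. Menegaki, *Stability of Rayleigh–Jeans equilibria in the kinetic FPU equation*, arXiv:2409.01507.
- [HST] Nguyen Gia Hien, G. Staffilani, M.-B. Tran, *Global time-analytic strong solutions for a class of 3-wave kinetic equations*, arXiv:2607.06836.
- [J] A. Járai, *Regularity Properties of Functional Equations in Several Variables*, Springer, 2005.
- [P] R. Peierls, *Zur kinetischen Theorie der Wärmeleitung in Kristallen*, Ann. Phys. 395 (1929), 1055–1101.
- [RST] B. Rumpf, A. Soffer, M.-B. Tran, *On the wave turbulence theory: ergodicity for the elastic beam wave equation*, arXiv:2108.13223.
- [S1] H. Spohn, *Collisional invariants for the phonon Boltzmann equation*, arXiv:math-ph/0605069.
- [S2] H. Spohn, *Energy current correlations for weakly anharmonic lattices*, arXiv:0706.0815, §4.
- [ST] G. Staffilani, M.-B. Tran, *Entropy structures and long-time relaxation for 3-wave kinetic equations*, arXiv:2605.10788.
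- [ZS] V. E. Zakharov, E. I. Schulman, *On additional motion invariants of classical Hamiltonian wave systems*, Physica D 29 (1988), 283–320.
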